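\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hy}{\mathbb H}
\newcommand{\tX}{\widetilde X}
\newcommand{\tD}{\widetilde D}
\newcommand{\hR}{\widehat R}
\newcommand{\hK}{\widehat K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Uan}{U^{\rm an}}
\newcommand{\DRmod}{\mathrm{DR}^{\rm mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\per}{\operatorname{per}}
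\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\vi}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{\bf Periods for irregular singular connections:\\ a proof by homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Hien's theorem that period integrals define a
perfect pairing between the algebraic de Rham cohomology of a flat connection
and the rapid decay homology of its dual. The proof follows that of the
classical de Rham theorem. Wherever the usual Poincar\'e lemma does not apply,
one explicit homotopy contracts both the forms of moderate growth and the
chains of rapid decay. The same homotopy splits the connection on small
sectors. We use neither asymptotic expansions nor Poincar\'e--Verdier duality,
and the argument is the same in every dimension.
\end{abstract}

\section{Introduction}

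Let $(E,\nabla)$ be a flat algebraic connection on a smooth quasi-projective
variety $U$ over a field $k\subset\C$. If $\nabla$ is regular singular, the
comparison theorems of A.~Grothendieck \cite{Gr} and P.~Deligne \cite{De} show
that integration identifies its de Rham cohomology with the dual of a singular
homology group with local coefficients. For an irregular connection, compact
cycles do not suffice. S.~Bloch and H.~Esnault \cite{BE} restored the duality
on curves by admitting chains that run to infinity and carry a rapidly
decaying flat section. M.~Hien extended their theory to surfaces. His main
result (\cite{H1}, Theorem 2.5) is that the period pairing
\begin{equation}\label{eq:pairing}
\big(H^p_{dR}(U;E,\nabla)\otimes_k\C\big)\otimes_\C
H^{rd}_p(\Uan;E^\vee,\nabla^\vee)\longrightarrow\C
\end{equation}
is perfect, provided that $U$ has a compactification on which the connection
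has a good formal structure. The existence of such a compactification was then
a conjecture of C.~Sabbah \cite{Sa}. It has since been proved by T.~Mochizuki
\cite{Mo1} and K.~Kedlaya \cite{Ke}, and the duality was extended to all
dimensions in \cite{H2}.

The proofs in \cite{H1,H2} take place on the real oriented blow-up $\tX$ of the
compactification and have four parts.
\begin{enumerate}
\item The formal decomposition is lifted to sectors, by a theorem of Sabbah or
Mochizuki \cite{Mo2} from asymptotic analysis in several variables.
\item The de Rham complexes with moderate and with rapidly decaying
coefficients are shown to have cohomology in degree zero only, by fixed point
arguments on Hukuhara domains.
\item These two complexes are shown to be Verdier dual to each other.
\item The second complex is compared with the rapid decay chains, and the
Verdier pairing with the period pairing.
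\end{enumerate}
J.~Fres\'an, C.~Sabbah and J.-D.~Yu \cite{FSY} develop the same approach on
manifolds with corners. B.~Hepler and A.~Hohl \cite{HH} obtain the third part,
for all holonomic modules, from the duality of Kashiwara and Schapira between
tempered distributions and Whitney functions.

In the present paper we compare moderate forms directly with rapid decay
\emph{cochains}. We show that integration is a quasi-isomorphism on stalks
(Theorem \ref{thm:local}). The global statement (Theorem \ref{thm:main}) then
follows as in the sheaf-theoretic proof of de Rham's theorem \cite{Wa}. The de
Rham complex with rapidly decaying coefficients never appears, so the third and
fourth parts are not needed.

The idea of the local computation is visible for a flat section $e^\vi$ with
$\vi=x_1^{-m_1}x_2^{-m_2}$, $m_1>0$. Near a direction in which $e^\vi$ grows,
the usual Poincar\'e lemma works. Near any other direction, Stokes directions
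included, we use
\[
h_\tau(x_1,x_2)=\big((1+\tau e^{\ii\eta})^{-1/m_1}x_1,\;x_2\big),
\qquad 0\le\tau<\infty .
\]
This moves $\vi$ along the straight line $\vi+\tau e^{\ii\eta}\vi$. For a
suitable small $\eta$ it therefore multiplies $|e^\vi|$ by a factor at most
$e^{-\tau}$. Integrating along $h$ gives primitives of forms, and sliding along
$h$ pushes chains into the boundary, so both stalks are acyclic. Since $h$ is
applied only once, it need not preserve a domain. This is why ordinary sectors
can replace the Hukuhara domains of the second part.

Of the first part we need only a weak form, Proposition \ref{prop:split}. A
reader who quotes Sabbah's theorem, as is done in \cite{H1}, can stop at the
end of section \ref{sec:global}. In the appendix we prove this weak form from
the formal structure, again by means of $h$. Apart from textbook material, the
only result we quote is then the isomorphism \eqref{eq:gaga}, which holds for
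all connections and is already needed to define the pairing.

Several ingredients have precedents. On curves, Bloch and Esnault \cite{BE}
rotate chains across a Stokes line and estimate primitives along rays. For
connections $(\cO_U,d-df)$, the comparison is treated on the real blow-up in
\cite{HR} and, by way of a Poincar\'e lemma with moderate growth, in \cite{FJ}.
The sources of the methods in the appendix are given there.

\medskip\noindent
{\bf Notational convention.} Except in $H_{dR}$, we use the analytic topology.
Simplices are piecewise smooth, and $|c|$ is the image of a simplex $c$. For a
subset $V\subset\tX$ we write $V^\circ:=V\cap\Uan$.

\section{Rapid decay homology and periods}

\subsection{The geometric situation}

Let $X$ be a smooth projective compactification of $U_\C$ whose boundary $D$
is a normal crossing divisor. We assume that the meromorphic extension $E(*D)$
is locally free over $\cO_X(*D)$. On a surface this is automatic, because
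reflexive coherent sheaves are locally free.

Let $\pi:\tX\to X$ be the real oriented blow-up of the components of $D$, and
put $\tD:=\pi^{-1}(D)$. In local coordinates $x_1,\dots,x_d$ with
$D=\{x_1\cdots x_n=0\}$, it is obtained by using polar coordinates for
$x_1,\dots,x_n$. It is a compact manifold with corners whose interior is
$\Uan$. The flat sections of $E^\vee$ therefore extend to a local system $\cL$
on $\tX$.

Fix a smooth function $\rho$ on $\tX$ which locally is a positive function
times $|x_1\cdots x_n|$. Sections and forms are measured by their coefficients
in local frames of $E(*D)$ or $E^\vee(*D)$ and in local coordinates of $X$.
They are {\bf moderate} if, locally on $\tX$, they are $O(\rho^{-N})$ for some
$N$. Let $\cA$ be the sheaf on $\tX$ of moderate holomorphic functions on
$\Uan$, and let $\DRmod$ be the complex of moderate holomorphic $E$-valued
forms, with differential $\nabla$. One has $R\pi_*\cA=\cO_X(*D)$ (\cite{Sa},
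Corollaire II.1.1.8). By the projection formula and GAGA, this gives
\begin{equation}\label{eq:gaga}
H^p_{dR}(U;E,\nabla)\otimes_k\C\;\cong\;\Hy^p(\tX,\DRmod).
\end{equation}

\subsection{Good formal structure}

Take coordinates as above, centered at a point of $D$, and put
\[
R:=\C\{x_1,\dots,x_d\},\qquad \hR:=\C[[x_1,\dots,x_d]],\qquad f:=x_1\cdots x_n.
\]
We call $\vi\in R[1/f]$ {\bf monomial} if $\vi=0$, or if $\vi=x^{-m}a$ with
$m\in\N^n\smallsetminus\{0\}$ and $a\in R^\times$. In a frame of $E^\vee(*D)$,
the flat sections are the solutions of an integrable system $du=Au$, where $A$
is a matrix of $1$-forms over $R[1/f]$. Let $r$ be its size.

\begin{definition}\label{def:good}
The compactification is {\bf good} if the following holds at each point of
$D$, after replacing $x_1,\dots,x_n$ by their $q$-th roots for some $q$. There
is a substitution $v=Tu$ with $T\in\GL_r(\hR[1/f])$ that transforms the system
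into
\begin{equation}\label{eq:model}
dv=A^0v,\qquad A^0=d\Phi+\sum_{i=1}^nM_i\frac{dx_i}{x_i},\qquad
\Phi=\diag(\vi_1,\dots,\vi_r).
\end{equation}
Here all $\vi_j$ and all $\vi_j-\vi_l$ are monomial, and the $M_i$ are constant
matrices that commute with each other and with $\Phi$.
\end{definition}

The system \eqref{eq:model} is the dual of a good elementary model in the sense
of \cite{H1}, 2.2, written in a basis. We ask for it only over the completion
at each point. Hence every compactification that is good in the sense of
\cite{H1} is good in our sense.

\subsection{Rapid decay chains}

Let $c:\Delta^p\to\tX$ be a simplex. A section $\ve\in\Gamma(|c|,\cL)$
{\bf decays rapidly along $c$} if $\ve=O(\rho^N)$ on $|c|^\circ$ for every $N$.
Let $L_c$ be the space of these sections.

\begin{definition}
For $V\subset\tX$ open, put $C_p(V):=\bigoplus_cL_c$, the sum running over the
$p$-simplices in $V$ that are not contained in $\tD$. We write $c\otimes\ve$
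for the element $\ve\in L_c$. The boundary operator is the usual one, with the
faces contained in $\tD$ omitted. The {\bf rapid decay homology} is
\[
H^{rd}_p(\Uan;E^\vee,\nabla^\vee):=H_p\big(C_\bullet(\tX)\big).
\]
\end{definition}

Barycentric subdivision, and its standard homotopy to the identity, replace a
simplex $c$ by simplices with image in $|c|$. Hence both act on $C_\bullet(V)$.

\subsection{The pairing and the main result}

Let $\cP^\bullet\supset\DRmod$ be the complex of sheaves on $\tX$ of smooth
$E$-valued forms $\omega$ on $\Uan$ such that $\omega$ and $\nabla\omega$ are
moderate. Its terms are $C^\infty_{\tX}$-modules, hence fine. For
$\omega\in\cP^p(V)$ and $c\otimes\ve\in C_p(V)$ put
\begin{equation}\label{eq:per}
\per(\omega)(c\otimes\ve):=\int_c\langle\ve,\omega\rangle .
\end{equation}
The integral is taken over $c^{-1}(\Uan)$. It converges because
$\langle\ve,\omega\rangle$ is $O(\rho^N)$ along $c$ for all $N$. Moreover
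\begin{equation}\label{eq:stokes}
\per(\nabla\omega)=\per(\omega)\circ\partial .
\end{equation}
To see this, take a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$
on $[2,\infty)$. Apply Stokes' formula to
$\chi(\rho/t)\langle\ve,\omega\rangle$ and let $t\to0$. The term containing
$\chi'$ is $O(t)$, and
$d\langle\ve,\omega\rangle=\langle\ve,\nabla\omega\rangle$.

By \eqref{eq:gaga}, a de Rham class determines a class in
$\Hy^p(\tX,\cP^\bullet)=H^p(\cP^\bullet(\tX))$. Evaluating it on cycles by
\eqref{eq:per} defines the {\bf period pairing} \eqref{eq:pairing}.

\begin{theorem}\label{thm:main}
Let $(E,\nabla)$ be a flat connection on a smooth quasi-projective variety $U$
over $k\subset\C$, and let $(X,D)$ be a good compactification. Then for every
$p$ the period pairing \eqref{eq:pairing} is a perfect pairing of
finite-dimensional $\C$-vector spaces.
\end{theorem}

\begin{remark}
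For surfaces this is Theorem 2.5 of \cite{H1}, and by \cite{Mo1,Ke} it applies
to every connection. The definitions in \cite{H1} are phrased with sheaves of
chains. They agree with ours for the following reasons.

{\bf i)} The homology is defined there as the hypercohomology of a complex
$\mathcal C^{rd}$. Its term of degree $-p$ is the direct sum, over the same
simplices $c$, of the sheaves on $|c|$ of sections of $\cL$ that decay rapidly
along $c$. As $\tX$ is compact, its global sections form $C_\bullet(\tX)$.
These compute the hypercohomology by the usual subdivision argument
(cp.\ \cite{H1}, end of 2.3). Indeed, a class in $H^j(\tX,\mathcal C^{rd,-p})$
with $j>0$ involves finitely many simplices and vanishes locally, so iterated
subdivision kills it. Since subdivision is homotopic to the identity, the
$E_2$-term of the hypercohomology spectral sequence is concentrated in the row
$j=0$.

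{\bf ii)} The pairing is defined there by sending $\omega$ and $c\otimes\ve$ to
the current $\psi\mapsto\int_c\psi\wedge\langle\ve,\omega\rangle$, passing to
hypercohomology, and evaluating at $\psi=1$. This formula extends from $\DRmod$
to $\cP^\bullet$, and on global sections it gives \eqref{eq:per}, up to sign
conventions.
\end{remark}

\section{Local duality}

Let $\cS^\bullet$ be the complex of sheaves on $\tX$ associated with the
presheaves of {\bf rapid decay cochains}
\[
V\longmapsto S^\bullet(V):=\Hom_\C\big(C_\bullet(V),\C\big).
\]
By \eqref{eq:stokes}, integration is a morphism of complexes
$\per:\cP^\bullet\to\cS^\bullet$. We are going to prove that its restriction to
$\DRmod$ is a quasi-isomorphism.

\subsection{Decomposition on sectors}

Fix $y\in\tX$, and take coordinates centered at $\pi(y)$ as in Definition
\ref{def:good}. If $y\in\Uan$, we put $n=0$ and $\Phi=0$. Near $y$ we choose
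branches of the $q$-th roots and call them $x_1,\dots,x_n$ again. We also
replace $\rho$ by $|x_1\cdots x_n|$. This changes neither moderate growth nor
rapid decay. Smoothness of simplices still refers to $\tX$.

The {\bf sector of size $\delta<1$} is the neighborhood $V$ of $y$ given by
$|x_i|<\delta$ for all $i$ and $|\arg x_i-\arg x_i(y)|<\delta$ for $i\le n$.
The set $V^\circ$ is convex in the coordinates
\[
\zeta_i:=-\log x_i\quad(i\le n),\qquad \zeta_i:=x_i\quad(i>n),
\]
and $|\zeta|=O(1+\log(1/\rho))$ on it. From now on, segments and coefficients
of forms refer to these coordinates. This does not change which forms are
moderate.

\begin{proposition}\label{prop:split}
There is a basis $\ve_1,\dots,\ve_r$ of $\cL_y$ such that the sections
$e^{-\vi_j}\ve_j$ form an $\cA_y$-basis of $\cA_y\otimes E^\vee(*D)$.
\end{proposition}

We prove this in the appendix. In the setting of \cite{H1} it also follows at
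once from Sabbah's theorem (\cite{Sa}, II.2.1.1), by which the system can be
transformed into \eqref{eq:model} by a matrix in $\GL_r(\cA_y)$.

\subsection{The homotopy}

Let $m\in\N^n$ with $m_1>0$. Let $V$ be the sector of size $\delta$, let $V'$
be a sector of size at most $\delta/2$, and let $\eta\in\R$ with
$|\eta|<\delta/2$. For $\tau\ge0$ put
\begin{equation}\label{eq:h}
h_\tau(x):=\big((1+\tau e^{\ii\eta})^{-1/m_1}x_1,\;x_2,\dots,x_d\big).
\end{equation}

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item[(i)] The map $h_\tau$ sends $V'^\circ$ into $V^\circ$, and
$\rho(h_\tau x)\ge\rho(x)/(1+\tau)$. In the coordinates $\zeta$ it is a
translation, moving with speed at most $1$.
\item[(ii)] Let $\vi=x^{-m}a$ with $a\in R$. As $x\to y$ we have, uniformly in
$\tau$,
\[
\frac{d}{d\tau}\vi(h_\tau x)=e^{\ii\eta}x^{-m}\big(a(0)+o(1)\big).
\]
\item[(iii)] With the parameter $t=(1+\tau)^{-1/m_1}$, the map $h$ extends to a
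smooth homotopy $[0,1]\times V'\to V$ that preserves $\tD$. It is the inclusion
at $t=1$ and has its image in $\tD$ at $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $1+\tau e^{\ii\eta}$ has modulus between $1$ and $1+\tau$ and
argument between $0$ and $\eta$, and $h_\tau$ adds
$m_1^{-1}\log(1+\tau e^{\ii\eta})$ to $\zeta_1$. This gives (i).

We have $(h_\tau x)^{-m}=(1+\tau e^{\ii\eta})x^{-m}$. By the chain rule, the
derivative in (ii) equals $e^{\ii\eta}x^{-m}b(h_\tau x)$ with
$b=a-m_1^{-1}x_1\,\partial a/\partial x_1$. Now $b(0)=a(0)$ and
$|h_\tau x|\le|x|$, which gives (ii).

For (iii), write $(1+\tau e^{\ii\eta})^{-1/m_1}=t\,g(t)$, where
$g(t)=\big(t^{m_1}+(1-t^{m_1})e^{\ii\eta}\big)^{-1/m_1}$ is smooth and nowhere
zero on $[0,1]$. The original coordinate $x_1^q$ of $X$ is multiplied by
$t^qg(t)^q$, and this operation is smooth in polar coordinates.
\end{proof}

\subsection{The case of rank one}

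Let $\vi$ be monomial, and consider the weights
\[
w_N:=|e^\vi|\,\rho^{-N},\qquad N\in\N .
\]
Let $\Omega_\vi^\bullet$ be the complex, with differential $d$, of germs at $y$
of holomorphic forms on $\Uan$ that are $O(w_N)$ for \emph{some} $N$. For a
small neighborhood $V$ of $y$, let $C^\vi_\bullet(V)$ be the complex spanned by
the simplices $c$ in $V$ such that \emph{every} $w_N$ is bounded on
$|c|^\circ$, modulo the simplices in $\tD$.

\begin{proposition}\label{prop:rankone}
Integration is a quasi-isomorphism
\[
\Omega^\bullet_\vi\longrightarrow
\varinjlim_{V\ni y}\Hom_\C\big(C^\vi_\bullet(V),\C\big),
\]
and both complexes are exact in positive degrees.
\end{proposition}

\begin{proof}
If $\vi\ne0$, we write $\vi=x^{-m}a$ and number the coordinates so that
$m_1>0$. As $x\to y$, we then have $|\vi|\to\infty$, and $\arg\vi$ tends to a
limit $\vartheta$.

\medskip\noindent
{\em Case 1: $\vi\ne0$ and $\cos\vartheta\le0$.} We show that both complexes
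are acyclic. Given a small sector $V$, choose $\eta$ in \eqref{eq:h} with
$\cos(\vartheta+\eta)<0$. By Lemma \ref{lem:h}(ii), we have
$\frac d{d\tau}\Re\vi(h_\tau x)\le-1$ for all $\tau$ and all $x\in V'^\circ$
if $V'$ is small enough. Together with Lemma \ref{lem:h}(i), this gives
\begin{equation}\label{eq:key}
w_N(h_\tau x)\le(1+\tau)^Ne^{-\tau}\,w_N(x).
\end{equation}

Let $\omega$ be a closed holomorphic form on $V^\circ$ that is $O(w_N)$. Write
$h^*\omega=h_\tau^*\omega+d\tau\wedge\omega_\tau$. The forms $h_\tau^*\omega$
and $\omega_\tau$ are holomorphic on $V'^\circ$, and both are bounded by a
constant times the right-hand side of \eqref{eq:key}. Since $\omega$ is closed,
$\frac d{d\tau}h_\tau^*\omega=d\omega_\tau$. Therefore
\[
\omega=-d\int_0^\infty\omega_\tau\,d\tau ,
\]
and the integral is a holomorphic form that is $O(w_N)$. In degree zero the
formula says that $\omega=0$. Thus $\Omega_\vi^\bullet$ is acyclic.

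If all $w_N$ are bounded along a simplex $c$ in $V'$, then by \eqref{eq:key}
they are bounded along the prism that $c$ sweeps out under $h$. By Lemma
\ref{lem:h}(iii), the prism operator is therefore a homotopy between the
inclusion $C^\vi_\bullet(V')\to C^\vi_\bullet(V)$ and zero. Hence the direct
limit of the dual complexes is acyclic as well.

\medskip\noindent
{\em Case 2: $\vi=0$ or $\cos\vartheta>0$.} Now $|e^\vi|\ge1$ on small sectors
$V$. If $w_1$ is bounded on $|c|^\circ$, then $\rho$ is bounded away from zero
there. As $|c|$ is connected, it then lies in $\tD$ or in $V^\circ$. So
$C^\vi_\bullet(V)$ is the ordinary chain complex of the convex set $V^\circ$.
Its dual has cohomology $\C$, in degree zero, and integration maps
$H^0(\Omega^\bullet_\vi)=\C$ isomorphically onto it.

It remains to find a primitive of a closed form $\omega=O(w_N)$ of degree
$p\ge1$. If $\vi\ne0$, we absorb the unit $a$ into the coordinate $x_1$ and take
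sectors in the new coordinates. Then $\log\vi=\alpha+\ii\beta$ is an affine
function of $\zeta$, and $|\beta|\le\beta_0<\pi/2$ on a small sector $V$. Fix
$\zeta^0\in V^\circ$. For $\zeta\in V^\circ$ and $t\in[0,1]$ put
$\zeta^t:=\zeta^0+t(\zeta-\zeta^0)$. We claim that
\begin{equation}\label{eq:key2}
w_N(\zeta^t)\le C\,w_N(\zeta),
\end{equation}
with $C$ independent of $\zeta$ and $t$. As $\log\rho$ is affine and
$\rho\le1$, we have $\rho(\zeta^t)\ge\rho(\zeta^0)\rho(\zeta)$. This settles
the case $\vi=0$. Otherwise $\log\Re\vi=\alpha+\log\cos\beta$, so that
\[
\frac d{dt}\log\Re\vi(\zeta^t)\ \ge\
\alpha(\zeta)-\alpha(\zeta^0)-2\beta_0\tan\beta_0 .
\]
If the right-hand side is non-negative, then $\Re\vi(\zeta^t)\le\Re\vi(\zeta)$.
If it is negative, then $\alpha\le\alpha(\zeta^0)+2\beta_0\tan\beta_0$ on the
whole segment, so $\vi(\zeta^t)$ is bounded by a fixed constant. In both cases
\eqref{eq:key2} follows. Hence the usual primitive
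\[
\int_0^1t^{p-1}\,\iota_{\zeta-\zeta^0}\,\omega(\zeta^t)\,dt
\]
is $O(|\zeta-\zeta^0|\,w_N)$, and therefore $O(w_{N+1})$.
\end{proof}

\subsection{The local duality theorem}

\begin{theorem}\label{thm:local}
On a good compactification, $\per:\DRmod\to\cS^\bullet$ is a
quasi-isomorphism.
\end{theorem}

\begin{proof}
Fix $y\in\tX$ and a basis as in Proposition \ref{prop:split}. The map
$\omega\mapsto(\langle\ve_j,\omega\rangle)_j$ is an isomorphism of complexes
$\DRmod_y\cong\bigoplus_j\Omega^\bullet_{\vi_j}$.

On a small sector $V$, rapid decay can be tested in the frame
$(e^{-\vi_j}\ve_j)_j$. In this frame a flat section $\sum b_j\ve_j$, with
$b_j\in\C$, has the coefficients $b_je^{\vi_j}$. Hence
$C_\bullet(V)=\bigoplus_jC^{\vi_j}_\bullet(V)\otimes\ve_j$. The stalk of $\per$
at $y$ is thus the direct sum of the maps of Proposition \ref{prop:rankone} for
$\vi_1,\dots,\vi_r$.
\end{proof}

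\section{Global duality of the period pairing}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A continuous function acts on cochains through its value at the first vertex of
each simplex. So the sheaves $\cS^p$ are fine, and
$\Hy^p(\tX,\cS^\bullet)=H^p(\cS^\bullet(\tX))$.

Cochains on a family of open sets that agree on the overlaps can be glued: give
the value zero to the simplices contained in none of the sets. For any presheaf
with this gluing property on a paracompact Hausdorff space, the map from its
global sections to those of the associated sheaf is surjective (\cite{Br},
Theorem I.6.2). Hence we have an exact sequence
\[
0\to\varinjlim_{\mathfrak U}
\Hom_\C\big(C_\bullet(\tX)/C_\bullet^{\mathfrak U},\C\big)
\to S^\bullet(\tX)\to\cS^\bullet(\tX)\to0 ,
\]
where $\mathfrak U$ runs over the open coverings of $\tX$ and
$C^{\mathfrak U}_\bullet:=\sum_{V\in\mathfrak U}C_\bullet(V)$. On
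$C_\bullet(\tX)/C_\bullet^{\mathfrak U}$, subdivision is homotopic to the
identity, and every element is killed by some iterate of it. So this quotient
is acyclic, and so is the first term of the sequence. Combining this with
\eqref{eq:gaga} and Theorem \ref{thm:local}, we obtain
\[
H^p_{dR}(U;E,\nabla)\otimes_k\C\;\cong\;\Hy^p(\tX,\cS^\bullet)\;\cong\;
\Hom_\C\big(H^{rd}_p(\Uan;E^\vee,\nabla^\vee),\C\big).
\]
This isomorphism is the one induced by the period pairing, because
$\DRmod\to\cS^\bullet$ factors through $\cP^\bullet$, and on global sections
$\cP^\bullet\to\cS^\bullet$ is given by \eqref{eq:per}.

Finally, the left-hand side has at most countable dimension, as it is computed
by the \v Cech--de Rham complex of a finite affine covering of $U$. The dual of
an infinite-dimensional vector space has uncountable dimension. Hence both
spaces are finite-dimensional, and the pairing is perfect.
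\end{proof}

\appendix
\section{Splitting with moderate growth}

We prove Proposition \ref{prop:split} in two steps. Lemma \ref{lem:normal} is
algebraic. The lattice in its proof is the canonical lattice of Deligne and
Malgrange (\cite{De,Mal}; see also \cite{Ke,Mo2}). Lemma \ref{lem:fund} is
analytic. Its induction on the highest pole order is classical
(cp.\ \cite{Maj,Mo2}). We carry it out with Perron's method for exponential
dichotomies (see \cite{Co}) along the paths \eqref{eq:h}. From section 3 we use
only Lemma \ref{lem:h} and Proposition \ref{prop:rankone}, whose proofs do not
involve Proposition \ref{prop:split}.

\subsection{A convergent normal form}

A $1$-form is {\bf logarithmic} if its coefficients with respect to the
$d\zeta_i$ have no poles.

\begin{lemma}\label{lem:normal}
In the situation of Definition \ref{def:good}, a substitution in
$\GL_r(R[1/f])$ transforms the system into $du=(d\Phi+B)u$ with $B$
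logarithmic.
\end{lemma}

\begin{proof}
Since $\hR$ is flat over $R$, the following holds.
\begin{itemize}
\item[$(*)$] The formal solutions of a finite system of homogeneous linear
congruences, with coefficients and moduli in $R$, are generated over $\hR$ by
the convergent solutions.
\end{itemize}
Decompose each block of equal $\vi_j$ into the common generalized eigenspaces of
the $M_i$, and multiply the unknowns in each of these by a suitable Laurent
monomial. We may thus assume that all eigenvalues of the $M_i$ have real part in
$[0,1)$. Multiplying $u$ by a power of $f$, we may also assume that $T^{-1}$ has
no poles. Then
\[
L:=T^{-1}\hR^r=\{u\in\hR^r\mid Tu\text{ has no pole along }x_1,\dots,x_n\}.
\]

We first show that $L$ is defined by congruences as in $(*)$. Fix $i\le n$ and
put $\theta:=x_i\,\partial/\partial x_i$. Let $K\subset\hK$ be the fraction
fields of the convergent and the formal power series in the other variables.
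Over $\hK((x_i))$ we have
\[
\theta T+TA_i=A^0_iT ,
\]
where $A_i$ and $A_i^0$, the coefficients of $dx_i/x_i$, have entries in
$K((x_i))$. If a $K$-linear form $\lambda:\hK\to K$ is applied to all
coefficients of $T$, the result $\lambda(T)$ solves the same equation. Hence
$Z:=\lambda(T)T^{-1}$ satisfies $\theta Z=A_i^0Z-ZA_i^0$.

This matrix $Z$ has no pole in $x_i$. Indeed, its block $Z'$ belonging to two
values $\vi,\vi'$ among the $\vi_j$ satisfies
\[
\theta Z'=\theta(\vi-\vi')\,Z'+MZ'-Z'M',
\]
where $M$ and $M'$ are blocks of $M_i$. Suppose that $Z'\neq0$, with leading
term $Z_lx_i^l$. By the equation, $\theta(\vi-\vi')$ has no pole. It has no
constant term either, so $lZ_l=MZ_l-Z_lM'$. Thus the integer $l$ is a difference
of eigenvalues of $M_i$, which forces $l=0$.

Let the subscript $-$ denote the polar part in $x_i$. As $T_-$ has only finitely
many coefficients, it is a finite sum $T_-=\sum_\nu b_\nu\,\lambda_\nu(T)_-$
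with $b_\nu\in\hK$ and $K$-linear forms $\lambda_\nu$. Let $u\in\hR^r$. If none
of the $\lambda_\nu(T)_-u$ has a pole in $x_i$, then $Tu$ has none. The converse
holds because $\lambda(T)u=ZTu$. After clearing denominators, the conditions on
the $\lambda_\nu(T)_-u$ are congruences over $R$ modulo a power of $x_i$, as
required.

By $(*)$ and Nakayama's lemma, the free module $L$ has a basis in $R^r$. Its
matrix $G$ satisfies $TG\in\GL_r(\hR)$. So the convergent series $\det G$ is a
unit times a product of powers of $x_1,\dots,x_n$, and $G\in\GL_r(R[1/f])$.
Changing the frame by $G$, we may assume that $T\in\GL_r(\hR)$.

Now $TA-d\Phi\cdot T=(A^0-d\Phi)T-dT$ is logarithmic. For a matrix $H$ over
$\hR$, the condition that $HA-d\Phi\cdot H$ be logarithmic is again of the type
$(*)$. Hence $T=\sum g_\nu H_\nu$ with $g_\nu\in\hR$ and convergent solutions
$H_\nu$. The solution $H:=\sum g_\nu(0)H_\nu$ lies in $\GL_r(R)$, because
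$H(0)=T(0)$. The system satisfied by $Hu$ has the matrix $(dH+HA)H^{-1}$, which
differs from $d\Phi$ by a logarithmic matrix.
\end{proof}

\subsection{The fundamental matrix}

Proposition \ref{prop:split} follows from Lemma \ref{lem:normal} and the next
lemma, by taking for the $\ve_j$ the columns of $Ge^\Phi$.

\begin{lemma}\label{lem:fund}
Let $du=(d\Phi+B)u$ be an integrable system on $V^\circ$, for a small sector
$V$. Assume that $\Phi=\diag(\vi_1,\dots,\vi_r)$ with all $\vi_j-\vi_l$
monomial, and that the coefficients of $B$ with respect to the $d\zeta_i$ are
bounded and holomorphic. Then the system has a fundamental matrix $Ge^\Phi$
with $G\in\GL_r(\cA_y)$.
\end{lemma}

\begin{proof}
We use induction on $r$. Multiplying $u$ by $e^{-\vi_1}$, we may assume that
$\vi_1=0$. If $\Phi=0$, Gronwall's inequality along segments bounds a
fundamental matrix and its inverse by $Ce^{C|\zeta|}$, which is moderate.

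Let $\Phi\ne0$. The pole orders $m\in\N^n$ of the non-zero $\vi_j$ are totally
ordered, because a difference of two monomial functions with incomparable pole
orders is not monomial. Let $m$ be the largest one, say with $m_1>0$. Then
$\vi_j=x^{-m}a_j$ with $a_j\in R$, where $a_1=0$ and some $a_j(0)\neq0$.

\medskip\noindent
{\em Step 1: the slow solutions along a path.} Let $\vartheta$ be the limit of
$\arg x^{-m}$ at $y$, and put $\lambda_j:=e^{\ii(\vartheta+\eta)}a_j(0)$ and
$\Lambda:=\diag(\lambda_j)$. Choose $\eta$ in \eqref{eq:h} such that the
$\Re\lambda_j$ are not all equal. Then there are $\mu\in\R$, $\kappa>0$ and a
partition of the indices into non-empty sets $I$ and $J$ with
\[
\Re\lambda_j\le\mu-2\kappa\quad(j\in I),\qquad
\Re\lambda_j\ge\mu+2\kappa\quad(j\in J).
\]
For $x\in V'^\circ$, restrict the system to the path $h_\tau x$ and use the
parameter $s=|x^{-m}|\,\tau$. By Lemma \ref{lem:h}(i) and (ii), it becomes
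\[
\frac{du}{ds}=\big(\Lambda+Q_x(s)\big)u,\qquad\text{where}\quad
\sup_s|Q_x(s)|\to0\ \text{ as }x\to y .
\]
We use maximum norms on vectors and the associated operator norms. Shrink $V'$
so that $|Q_x|\le\kappa/2$ for all $x\in V'^\circ$.

Let $|\nu-\mu|\le\kappa$ and $b\in\C^I$. A continuous function $u=O(e^{\nu s})$
is a solution with $u_I(0)=b$ if and only if
\begin{align*}
u_I(s)&=e^{s\Lambda_I}b+\int_0^se^{(s-\sigma)\Lambda_I}(Q_xu)_I(\sigma)\,d\sigma,\\
u_J(s)&=-\int_s^\infty e^{(s-\sigma)\Lambda_J}(Q_xu)_J(\sigma)\,d\sigma .
\end{align*}
For the norm $\sup_se^{-\nu s}|u(s)|$, the integral operator on the right has
norm at most $1/2$. So there is exactly one such solution, and it satisfies
$|u(0)|\le2|b|$.

Let $F_x$ be the space of solutions on $V^\circ$ that are $O(e^{\nu s})$ along
the path. We have shown that $u\mapsto u_I(x)$ maps $F_x$ isomorphically onto
$\C^I$, and that $|u_J(x)|\le2|u_I(x)|$ for $u\in F_x$. The space $F_x$ does not
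depend on $\nu\in[\mu-\kappa,\mu+\kappa]$, since it increases with $\nu$ and its
dimension is constant.

\medskip\noindent
{\em Step 2: $F_x$ does not depend on $x$.} Let $x'$ be close to $x$. The
segment from $h_\tau x$ to $h_\tau x'$ is a translate of the segment from $x$ to
$x'$. On it we have $|d\Phi+B|\le C(1+\tau)$, with $C$ depending only on $x$. By
Gronwall's inequality, every solution satisfies
\[
|u(h_\tau x')|\le|u(h_\tau x)|\cdot
\exp\big(C(1+\tau)\,|\zeta(x')-\zeta(x)|\big).
\]
For $x'$ close enough to $x$,
\[
(\mu-\kappa)\,|x^{-m}|+C\,|\zeta(x')-\zeta(x)|\le(\mu+\kappa)\,|x'^{-m}| .
\]
Using $\nu=\mu-\kappa$ at $x$ and $\nu=\mu+\kappa$ at $x'$, we find that
$F_x\subset F_{x'}$, and hence $F_x=F_{x'}$. As $V'^\circ$ is connected, all the
$F_x$ are equal to one space $F$. By Step 1, there is therefore a holomorphic
matrix $P$ on $V'^\circ$ with $|P|\le2$ such that $u_J=Pu_I$ for all $u\in F$.

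\medskip\noindent
{\em Step 3: splitting.} Pass to the unknowns $u_I$ and $v:=u_J-Pu_I$. This
substitution and its inverse are bounded, and the system becomes
\begin{align*}
du_I&=(d\Phi_I+B_{II}+B_{IJ}P)\,u_I+B_{IJ}\,v,\\
dv&=(d\Phi_J+B_{JJ}-PB_{IJ})\,v .
\end{align*}
The second equation has no term in $u_I$, because on $F$ we have $v=0$ while
$u_I(x)$ is arbitrary. The two diagonal blocks are integrable and satisfy the
hypotheses of the lemma. By induction they have fundamental matrices
$Y_I=G_Ie^{\Phi_I}$ and $Y_J=G_Je^{\Phi_J}$ of the required kind.

In the unknowns $Y_I^{-1}u_I$ and $Y_J^{-1}v$, the only non-zero block of the
system is $Y_I^{-1}B_{IJ}Y_J$. By integrability it is closed. Its entry
$(j,l)\in I\times J$ lies in $\Omega^1_{\vi_l-\vi_j}$. By Proposition
\ref{prop:rankone}, the block equals $dW$ with
$W_{jl}\in\Omega^0_{\vi_l-\vi_j}$, which means that $e^{\Phi_I}We^{-\Phi_J}$ is
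moderate. Hence
\[
\begin{pmatrix}Y_I&Y_IW\\0&Y_J\end{pmatrix}=
\begin{pmatrix}G_I&G_I\,e^{\Phi_I}We^{-\Phi_J}\\0&G_J\end{pmatrix}e^{\Phi}
\]
is a fundamental matrix of the required kind.
\end{proof}

\end{document}
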